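\documentclass{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\ft{\mathfrak t}
\newcommand\C{\mathcal C}
\newcommand\U{\mathfrak U}
\newcommand\Z{\mathcal Z}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathcal P}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\str{str}
\DeclareMathOperator\tr{tr}
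\DeclareMathOperator\sgn{sgn}

\begin{document}
\title{Harmonic Analysis on Compact Lie Supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Fourier inversion formula for the compact Lie supergroups of basic classical and of queer type, with an explicit Plancherel density on the whole spectrum. Supercharacters do not suffice for this. We expand the atypical part of the delta distribution in pseudo-characters, which we construct from singular orbital integrals. As consequences, we obtain the spectral projections of the Laplace--Casimir operators and convergent Fourier series on homogeneous superspaces.
\end{abstract}

\section{Introduction} \label{sct:Intro}

The delta distribution of a compact Lie group is the sum of the irreducible characters, weighted by their degrees. For a compact Lie supergroup such as $U(m|n)$ there can be no formula of this kind. The total volume is zero, and as a result the constant function $1$ is orthogonal to every supercharacter.

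The cause is already visible in the inversion formula of Alldridge, Hilgert and Laubinger~\cite{AHL} for Heisenberg--Clifford supergroups. Its density is a negative power of the central parameter $\zeta.$ On the real line the pole does no harm. If the centre is a circle, then $\zeta=0$ is an atom of the spectrum, and the irreducible representation attached to it loses the information needed for inversion. For a simple supergroup, the expected density has poles along all hyperplanes of atypical weights, and these contain infinitely many lattice points.

In this paper we determine the contribution of the atypical spectrum, in every rank and for every degree of atypicality. We treat the compact forms of the basic classical supergroups, including the exceptional ones, and the queer supergroup $Q(n).$ This gives, for these groups, the extension of the Fourier analysis of~\cite{AHL} to other supergroups and their homogeneous spaces which was envisaged there.

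Let us recall what is known. Berezin~\cite{Berezin} found the typical supercharacters of $U(m|n)$ and the radial parts of the Laplace--Casimir operators, and Kac~\cite{Kac} developed the typical theory in general. Mitev, Quella and Schomerus~\cite{MQS} describe the module structure of the regular representation, and Carmeli, Fioresi and Kwok~\cite{CFK} prove a Peter--Weyl theorem for $SU(1|1).$ Explicit inversion formulas exist for Heisenberg supergroups~\cite{AHL,dGM}, for odd abelian supergroups~\cite{AHW}, and for some symmetric superspaces of low rank~\cite{Zirnbauer,AP}. The categorical counterpart of the delta distribution is the modified trace on projective modules~\cite{GKP}. To our knowledge, no expansion which includes the atypical spectrum has been published for a simple supergroup of positive defect.

Our proof builds on three earlier ideas. The first is Harish-Chandra's method of recovering $f(e)$ from orbital integrals (see~\cite{HS}). The second is that the maximal torus should be enlarged by copies of $SL(1|1),$ as in the splitting subgroups of Serganova, Sherman and Vaintrob~\cite{SS,SV}. The third is the denominator identity of Kac and Wakimoto~\cite{KW,GKMP}, of which we use a rational version. The new ingredients are a differential equation linking the orbital integrals on different singular strata, and the resulting spectral properties of their Fourier coefficients.

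We now describe the sections and their main results.

Section~\ref{sct:Prelim} fixes the notation. Let $T$ be a maximal torus and $W$ the Weyl group. With each set $S$ of mutually orthogonal positive isotropic roots we associate the subtorus $T_S$ on which these roots are trivial, and the subgroup $L_S$ generated by $T$ and the root vectors for $\pm S.$ The roots orthogonal to $S$ define a Weyl denominator $D_S$ and a rational function $\varpi_S.$ For $S=\emptyset$ this is
\[
\varpi(\lambda)=\prod_{\alpha>0\text{ even}}(\lambda,\alpha)\Big/\prod_{\beta>0\text{ odd}}(\lambda,\beta).
\]
In Section~\ref{sct:Orb} we study the orbital integrals
\[
F_Sf(t)=D_S(t)\int_{G/L_S}f(gtg^{-1}),\qquad t\in T_S,
\]
which in general are defined on a double cover of $T_S.$

\begin{thm}
If $f$ is smooth, so is $F_Sf.$ If $\beta\notin S$ is a positive isotropic root orthogonal to $S,$ then $F_Sf$ restricts on $T_{S\cup\{\beta\}}$ to the derivative of $F_{S\cup\{\beta\}}f$ in the direction dual to $\beta.$
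\end{thm}

We write $\Theta_{S,\lambda}(f)$ for the Fourier coefficients of $F_Sf.$ If $\lambda\perp S,$ we call $\Theta_{S,\lambda}$ a \emph{pseudo-character}. The name is justified in Section~\ref{sct:Rep}, where $\chi_\lambda$ denotes the central character with parameter $\lambda$ and $\widehat f(\pi)=\int_Gf(g)\pi(g^{-1}).$

\begin{thm}
The pseudo-character $\Theta_{S,\lambda}$ is an invariant distribution annihilated by $(\ker\chi_\lambda)^{|S|+1}.$ If $\lambda$ is the parameter of a typical irreducible representation $\pi_\lambda,$ then $\Theta_{\emptyset,\lambda}(f)=\str\widehat f(\pi_\lambda).$
\end{thm}

Section~\ref{sct:Inv} contains the main result. The Plancherel density is
\[
m_S(\lambda)=\sum_{R\supset S}\frac{\varpi_R(\lambda)}{\prod_{\beta\in R\setminus S}(\lambda,\beta)},
\]
where $R$ runs through the maximal sets of the above kind and terms with zero denominator are omitted. If no term is omitted, then $m_S(\lambda)=\varpi_S(\lambda).$

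\begin{thm}
Let $G$ be compact of basic type (Definition~\ref{def:basic}). For a unique normalization of the invariant integral,
\[
f(e)=\frac1{|W|}\sum_S\sum_{\lambda\perp S}m_S(\lambda)\,\Theta_{S,\lambda}(f)
\]
for all $f\in\C^\infty(G),$ with absolute convergence. The typical terms add up to $\sum\varpi(\lambda)\str\widehat f(\pi_\lambda),$ where the sum is over the typical irreducible representations up to parity.
\end{thm}

For $U(m|n),$ the density is a Cauchy determinant whose infinite entries have been replaced by zero. Grouping the terms by central characters gives the following.

\begin{thm}
For every closed subsupergroup $K,$ each $f\in\C^\infty(G/K)$ is the sum of a series $\sum_\chi P_\chi f$ of generalized eigenfunctions, which converges absolutely in $\C^\infty(G/K).$ The projection $P_\chi$ is convolution with the part of the above series where $\chi_\lambda=\chi.$
\end{thm}

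In Section~\ref{sct:Queer} we turn to $Q(n),$ whose Cartan subgroup is a product of Heisenberg--Clifford supergroups.

\begin{thm}
The inversion formula holds for the compact form of $Q(n),$ with sets of disjoint pairs of indices in place of $S,$ and with a density given by Schur's Pfaffian.
\end{thm}

We do not treat non-compact real forms. We also leave open whether the pseudo-characters span a dense subspace of the space of all invariant distributions.

\section{Preliminaries} \label{sct:Prelim}

We describe a Lie supergroup by a pair $G=(G_0,\g),$ where $\g$ is a complex Lie superalgebra and $\g_0$ is the complexified Lie algebra of $G_0.$ Thus $G$ is a group in the category of \emph{cs} manifolds~\cite{DM}. This includes real supergroups such as $U(m|n),$ and it provides a compact form for every $\g$ below. For Lie superalgebras we refer to~\cite{CW,Musson}.

\begin{definition} \label{def:basic}
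We call $G$ \emph{compact of basic type} if either $\g=\mathfrak{gl}(m|n)$ and $G_0=U(m)\times U(n),$ or $G_0$ is compact and connected and $\g$ is one of
\[
\mathfrak{sl}(m|n)\ (m\neq n),\quad\mathfrak{osp}(m|2n),\quad D(2,1;a),\quad F(4),\quad G(3).
\]
For $D(2,1;a)$ we assume that $a$ is not a Liouville number.
\end{definition}

Until Section~\ref{sct:Queer}, $G$ is of this type. The assumption on $a$ is used only for the convergence of the inversion formula.

The smooth functions on $G$ are $\C^\infty(G)=\underline{\Hom}_{\g_0}(\U(\g),C^\infty(G_0)).$ We let $u\in\U(\g)$ act by the left invariant differential operator $f\mapsto uf,$ and we read expressions such as $f(gtg^{-1})$ in terms of generalized points. The distributions form a convolution algebra containing $G_0$ and $\U(\g),$ with $\langle gu,f\rangle=f(u;g).$ A distribution is \emph{invariant} if it is invariant under conjugation by $G.$ The matrix coefficients of finite-dimensional representations span a dense subspace $\OO(G)$ of $\C^\infty(G).$ It is the direct sum of the generalized eigenspaces $\OO(G)_\chi$ of the centre $\Z$ of $\U(\g).$

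Let $T\subset G_0$ be a maximal torus with Lie algebra $\ft,$ let $\h=\ft_\CC,$ and let $X\subset\h^*$ be the character lattice. We fix a non-degenerate even invariant form $(\cdot,\cdot)$ and a positive system $\Delta^+$ in the set $\Delta$ of roots. We put $\sigma(\alpha)=1$ for even roots and $\sigma(\alpha)=-1$ for odd roots, and $\rho=\frac12\sum_{\alpha\in\Delta^+}\sigma(\alpha)\alpha.$ An odd root is either isotropic or half of an even root. We write $\bar\Delta_0$ for the set of even roots whose half is not a root. The functions
\[
D=\prod_{\alpha\in\Delta^+}(e^{\alpha/2}-e^{-\alpha/2})^{\sigma(\alpha)},\qquad\varpi(\lambda)=\prod_{\alpha\in\Delta^+}(\lambda,\alpha)^{\sigma(\alpha)}
\]
on $\ft$ and $\h^*$ transform under $W$ by the same sign character $\varepsilon,$ and $\varepsilon(s_\alpha)=-1$ for $\alpha\in\bar\Delta_0.$ In such products we always cancel the non-isotropic odd roots against their doubles.

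For a polynomial $p$ on $\h^*,$ let $\partial(p)$ be the constant coefficient operator on $\ft$ with $\partial(p)e^\lambda=p(\lambda)e^\lambda.$ For an isotropic root $\beta,$ let $h_\beta\in\h$ be dual to $\beta,$ and let $\partial_\beta=\partial((\cdot,\beta))$ be the derivative along $h_\beta.$ If $\beta$ is positive, we choose root vectors with $[x_\beta,x_{-\beta}]=h_\beta.$

\begin{definition}
An \emph{isotropic set} is a set $S\subset\Delta^+$ of mutually orthogonal isotropic roots, possibly empty. We put $\Delta_S=(\Delta\cap S^\perp)\setminus\pm S$ and
\[
T_S=\{t\in T\mid t^\beta=1\text{ for all }\beta\in S\}.
\]
\end{definition}

\begin{lemma} \label{lem:Roots}
An isotropic set $S$ is linearly independent, and
\[
\Delta\cap\CC S=\pm S,\qquad\CC\Delta_S\cap\CC S=0,\qquad X\cap\CC S=\ZZ S.
\]
\end{lemma}
\begin{proof}
In the classical series, $S$ consists of roots $\pm\epsilon_i\pm\delta_j$ in which no index is repeated, and $\Delta_S$ consists of the roots in the remaining indices. In the exceptional cases $|S|\leq1,$ and for $|S|=1$ the set $\Delta_S$ is empty or an even root system of type $A_1$ or $A_2.$ This gives all claims but the last. That one is clear for $U(m|n).$ In the other cases there are coroots of $G_0$ whose matrix of pairings with $S$ is the identity.
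\end{proof}

Hence $T_S$ is a torus with character group $X/\ZZ S.$ We denote its Lie algebra by $\ft_S.$ The operator $\partial(p)$ is tangent to $\ft_S$ if $p$ is invariant under translation by $S.$ The lemma also shows that the roots in $\Delta_S^+$ which are isotropic or lie in $\bar\Delta_0$ are pairwise non-proportional modulo $\CC S.$

\begin{lemma} \label{lem:Cancel}
The factors of $D$ which belong to roots not orthogonal to $S$ multiply on $\ft_S$ to a constant $\kappa_S=\pm1.$ The corresponding factors of $\varpi$ multiply on $S^\perp$ to the same constant.
\end{lemma}
\begin{proof}
Let $\nu\in X/\ZZ S$ be such that $(\nu,\beta)\neq0$ for some $\beta\in S.$ The odd operator $\ad(x_\beta+x_{-\beta})$ preserves the sum of the root spaces with roots in $\nu,$ and its square there is the scalar $(\nu,\beta).$ So $\nu$ contains as many even roots as odd ones. Up to signs, these are the positive roots in $\nu\cup-\nu.$ Their factors therefore cancel up to a sign, which is the same in both products.
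\end{proof}

\begin{definition}
We put
\[
D_S=\kappa_S\prod_{\alpha\in\Delta_S^+}(e^{\alpha/2}-e^{-\alpha/2})^{\sigma(\alpha)},\qquad\varpi_S(\lambda)=\kappa_S\prod_{\alpha\in\Delta_S^+}(\lambda,\alpha)^{\sigma(\alpha)}.
\]
\end{definition}

We regard $D_S$ as a function on $\ft_S$ and $\varpi_S$ as a function on $\h^*/\CC S.$ By Lemma~\ref{lem:Cancel},
\begin{equation} \label{eq:Residue}
D_S=D\prod_{\beta\in S}(e^{\beta/2}-e^{-\beta/2})\ \text{ on }\ft_S,\qquad\varpi_S=\varpi\prod_{\beta\in S}(\cdot,\beta)\ \text{ on }S^\perp.
\end{equation}
In particular, $e^{-\rho}D_S$ descends to $T_S,$ and $\deg\varpi_S=\deg\varpi+|S|.$ If $S$ is maximal, then $\Delta_S$ contains no isotropic root. In that case $\varpi_S$ is a polynomial, and $D_S$ is smooth and vanishes at $0$ to the order $\deg\varpi_S.$

The next lemma is the rational form of the Kac--Wakimoto identity.

\begin{lemma} \label{lem:Fractions}
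On $S^\perp$ we have
\[
\varpi_S=\sum_{R\supset S}\frac{\varpi_R}{\prod_{\beta\in R\setminus S}(\cdot,\beta)},
\]
where $R$ runs through the maximal isotropic sets containing $S.$
\end{lemma}
\begin{proof}
We use descending induction, and may assume that $S$ is not maximal. Both sides have at most simple poles, along the distinct hyperplanes defined by the isotropic $\beta\in\Delta_S^+.$ The residues agree, by~\eqref{eq:Residue} and the claim for $S\cup\{\beta\}.$ So the difference $q$ is a polynomial, and it is homogeneous of degree $\deg\varpi_S.$

Let $\alpha\in\Delta_S^+\cap\bar\Delta_0.$ The reflection $s_\alpha$ fixes $S$ and changes the sign of $\varpi,$ hence that of $\varpi_S.$ The polynomial $\varpi_R$ is the unique multiple of the product of the linear forms $(\cdot,\alpha'),$ $\alpha'\in\Delta_R^+\cap\bar\Delta_0,$ which satisfies~\eqref{eq:Residue}. This description allows negative roots in $R,$ and a term on the right is unchanged if a root of $R\setminus S$ is replaced by its negative. Hence $s_\alpha$ maps the term for $R$ to minus the term for $s_\alpha R.$ It follows that $q$ is divisible by each $(\cdot,\alpha),$ and so by their product. This product has degree greater than $\deg\varpi_S,$ since $\Delta_S$ contains isotropic roots. Thus $q=0.$
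\end{proof}

\subsection*{The Invariant Integral}

The supergroup $G$ is unimodular. So it has a bi-invariant integral $\int_G,$ unique up to a scalar, which is given by a nowhere vanishing Berezin density~\cite{AH,Berezin}. We fix one, and will rescale it in Section~\ref{sct:Inv}. Integrals over tori have total mass one.

Let $L_S$ be the subsupergroup with underlying group $T$ and odd part spanned by the $x_{\pm\beta},$ $\beta\in S.$ Put
\[
\tau_\beta=x_\beta x_{-\beta},\qquad\tau_S=\prod_{\beta\in S}\tau_\beta.
\]
By Lemma~\ref{lem:Roots}, root vectors for different elements of $S$ anticommute, so the order does not matter. If $S'=S\cup\{\beta\}$ is isotropic and $\beta\notin S,$ then $\tau_\beta$ maps $L_S$-invariant vectors of any representation to $L_{S'}$-invariant vectors. This follows from $x_{\pm\beta}^2=0$ and $\beta(h_\beta)=0.$ We identify functions on $G/L_S$ with right $L_S$-invariant functions on $G.$

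\begin{lemma} \label{lem:Integral}
\begin{enumerate}[a)]
\item There is an even function $\phi$ on $G/T$ with $\tau_S\phi=1.$
\item For $\psi\in\C^\infty(G/L_S),$ the number $\int_{G/L_S}\psi:=\int_G\phi\psi$ does not depend on $\phi.$ It defines a left invariant integral on $G/L_S.$
\item If $S'=S\cup\{\beta\}$ is as above, then $\int_{G/L_S}\psi=\int_{G/L_{S'}}\tau_\beta\psi.$
\end{enumerate}
\end{lemma}
\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem there is an even function $\phi_1$ with $\phi_1(\tau_S;\cdot)=1.$ Averaging over $T,$ we may assume that it is right $T$-invariant. Then $\tau_S\phi_1$ is invertible and right $L_S$-invariant, so $\phi=\phi_1/(\tau_S\phi_1)$ proves a).

On $\C^\infty(G/T)$ we have $-x_{-\beta}x_\beta=\tau_\beta.$ Integration by parts therefore shows that $\tau_\beta$ is symmetric on this space. For any $\eta\in\C^\infty(G/T)$ we get
\[
\int_G\eta\psi=\int_G(\tau_S\phi)\,\eta\psi=\int_G\phi\,(\tau_S\eta)\psi.
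\]
Taking for $\eta$ another choice of $\phi$ proves independence. Taking $\eta=Y\phi$ for a right invariant vector field $Y$ gives $\int_G(Y\phi)\psi=0,$ which proves invariance. Lastly, if $\tau_{S'}\phi'=1,$ we may use $\phi=\tau_\beta\phi',$ and c) follows from the symmetry of $\tau_\beta.$
\end{proof}

\section{Orbital Integrals} \label{sct:Orb}

An element $t\in T_S$ is central in $L_S.$ Hence $g\mapsto f(gtg^{-1})$ is a function on $G/L_S.$

\begin{definition}
For $f\in\C^\infty(G)$ and $t\in T_S$ we put
\[
M_Sf(t)=\int_{G/L_S}f(gtg^{-1}).
\]
The \emph{orbital integral} of $f$ is the function $F_Sf=D_S\cdot(M_Sf\circ\exp)$ on $\ft_S.$
\end{definition}

The map $M_S:\C^\infty(G)\to C^\infty(T_S)$ is continuous, and each functional $f\mapsto M_Sf(t)$ is an invariant distribution. Right invariance of $\int_G$ shows that $M_\emptyset f$ is $W$-invariant. Therefore
\begin{equation} \label{eq:Skew}
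F_\emptyset f\circ w=\varepsilon(w)F_\emptyset f\qquad(w\in W).
\end{equation}

\begin{lemma} \label{lem:Descent}
Let $S'=S\cup\{\beta\}$ be isotropic, with $\beta\notin S.$ Then $M_Sf=(t^\beta-1)N$ for a smooth function $N$ on $T_S,$ and $N=\partial_\beta M_{S'}f$ on $T_{S'}.$
\end{lemma}
\begin{proof}
For an even distribution $b,$ let $\psi_b(g)=\langle gbg^{-1},f\rangle.$ Then $\tau_\beta\psi_b=\psi_{\ad(\tau_\beta)b}.$ In the convolution algebra we have $x_{\pm\beta}t=t^{\mp\beta}\,t\,x_{\pm\beta}.$ Hence $\ad(x_{-\beta})t=(t^\beta-1)\,t\,x_{-\beta}$ and
\[
\ad(\tau_\beta)t=(t^\beta-1)\,b(t),\qquad b(t)=t\bigl(h_\beta+(t^{-\beta}-1)x_\beta x_{-\beta}\bigr).
\]
For $t\in T_S$ with $t^\beta\neq1,$ this shows that $b(t)$ is $L_{S'}$-invariant. By continuity, the same is true for all $t\in T_S.$ By Lemma~\ref{lem:Integral} c), we may take $N(t)=\int_{G/L_{S'}}\psi_{b(t)}.$ For $t\in T_{S'}$ we have $b(t)=th_\beta,$ and $h_\beta$ is tangent to $T_{S'}.$ This gives the second claim.
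\end{proof}

\begin{theorem} \label{thm:Tower}
The function $F_Sf$ extends smoothly to $\ft_S,$ and $f\mapsto e^{-\rho}F_Sf$ is a continuous map from $\C^\infty(G)$ to $C^\infty(T_S).$ If $I\subset S,$ then
\begin{equation} \label{eq:Tower}
F_If\big|_{\ft_S}=\Bigl(\prod_{\beta\in S\setminus I}\partial_\beta\Bigr)F_Sf.
\end{equation}
\end{theorem}
\begin{proof}
The poles of $e^{-\rho}D_S$ are simple. They lie on the pairwise distinct subtori $T_{S\cup\{\beta\}},$ where $\beta\in\Delta_S^+$ is isotropic. By Lemma~\ref{lem:Descent}, $M_Sf$ vanishes on each of these. Division by $t^\beta-1$ is a continuous operation on the smooth functions vanishing on $T_{S\cup\{\beta\}},$ and the quotient still vanishes on the other subtori. Dividing successively, we obtain the first statement.

Let $S'=S\cup\{\beta\}.$ By~\eqref{eq:Residue}, the function $(e^\beta-1)D_S$ restricts to $D_{S'}$ at generic points of $\ft_{S'}.$ At these points Lemma~\ref{lem:Descent} gives
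\[
F_Sf=D_{S'}\,\partial_\beta M_{S'}f=\partial_\beta F_{S'}f.
\]
Here we have used that $\partial_\beta D_{S'}=0,$ since $\Delta_{S'}\perp\beta.$ The equality extends to $\ft_{S'}$ by continuity, and~\eqref{eq:Tower} follows by iteration.
\end{proof}

\begin{definition}
For $\lambda\in\Lambda_S:=(\rho+X)/\ZZ S$ we put
\[
\Theta_{S,\lambda}(f)=\int_{T_S}e^{-\lambda}F_Sf.
\]
Let $\PP$ be the set of pairs $(S,\lambda)$ with $\lambda\in\Lambda_S$ and $\lambda\perp S.$ For $(S,\lambda)\in\PP$ we call $\Theta_{S,\lambda}$ a \emph{pseudo-character}.
\end{definition}

By Theorem~\ref{thm:Tower}, the $\Theta_{S,\lambda}$ are invariant distributions. For each $k$ there is a continuous seminorm $q_k$ such that
\begin{equation} \label{eq:Decay}
|\Theta_{S,\lambda}(f)|\leq q_k(f)(1+|\lambda|)^{-k},
\end{equation}
where $|\lambda|$ is the norm of $\lambda|_{\ft_S}.$ Taking Fourier coefficients in~\eqref{eq:Tower}, we find
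\begin{equation} \label{eq:TowerFourier}
\Bigl(\prod_{\beta\in S\setminus I}(\lambda,\beta)\Bigr)\Theta_{S,\lambda}=\sum_{\mu\in\Lambda_I,\ \mu\equiv\lambda}\Theta_{I,\mu}\qquad(I\subset S,\ \lambda\in\Lambda_S).
\end{equation}
For $I=\emptyset,$ this expresses $\Theta_{S,\lambda}$ through regular orbital integrals whenever the product is not zero. A pseudo-character supplies the value of the quotient where it has the form $0/0.$

The operators $\partial_\beta$ have a kernel on the torus, but none on functions with small support. To exploit this, fix a radius such that for every closed ball $B\subset T$ of that radius, the components of $\exp^{-1}(WB)$ are bounded. We call $f$ \emph{small} if its support lies in the set of $G_0$-conjugates of such a ball.

\begin{lemma} \label{lem:Small}
Every smooth function is a finite sum of small ones. If $f$ is small, then all $F_I(uf),$ $u\in\U(\g),$ are supported in $\exp^{-1}(WB).$ A smooth function on $\ft_S$ with support in this set is zero if it is annihilated by a non-zero constant coefficient operator.
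\end{lemma}
\begin{proof}
The first claim follows from a partition of unity. The second holds because $M_If(t)=0$ if the conjugacy class of $t$ in $G_0$ misses the support of $f.$ The set $\exp^{-1}(WB)$ is a locally finite union of disjoint compact sets. So the third claim reduces to compactly supported functions, for which it follows by taking the Fourier transform.
\end{proof}

\section{Representations} \label{sct:Rep}

A weight is \emph{typical} if it is orthogonal to no isotropic root. We need the following results of Kac~\cite{Kac}; see also~\cite[Chapters 13, 14]{Musson}.

\begin{proposition} \label{prop:Kac}
\begin{enumerate}[a)]
\item An element $z\in\Z$ acts on modules of highest weight $\lambda-\rho$ by a scalar $\chi_\lambda(z)=\gamma_z(\lambda),$ where $\gamma_z$ is a $W$-invariant polynomial. If $\beta$ is an isotropic root and $(\lambda,\beta)=0,$ then $\chi_{\lambda+c\beta}=\chi_\lambda$ for all $c\in\CC.$ If $\lambda$ is typical, then $\chi_\mu=\chi_\lambda$ only for $\mu\in W\lambda.$
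\item Let $\lambda\in\rho+X$ be typical with $\varpi(\lambda)\neq0.$ Then $\lambda$ has trivial stabilizer in $W,$ and $G$ has an irreducible representation $\pi_\lambda$ with central character $\chi_\lambda$ and
\[
\str\pi_\lambda\circ\exp=D^{-1}\sum_{w\in W}\varepsilon(w)e^{w\lambda}\quad\text{on }\ft.
\]
All typical irreducible representations arise in this way, up to parity. The space $\OO(G)_{\chi_\lambda}$ consists of the matrix coefficients of $\pi_\lambda.$
\end{enumerate}
\end{proposition}

In particular, $\chi_\lambda$ is well defined for $(S,\lambda)\in\PP.$

\begin{definition}
The \emph{Fourier transform} of $f\in\C^\infty(G)$ at a finite-dimensional representation $\pi$ is $\widehat f(\pi)=\int_Gf(g)\pi(g^{-1}).$
\end{definition}

Invariance of the integral gives $\widehat{zf}(\pi)=\pi(z)\widehat f(\pi)$ for $z\in\Z.$ The next result is the form which Berezin's radial part formula takes for orbital integrals.

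\begin{proposition} \label{prop:Radial}
For $z\in\Z$ we have $F_\emptyset(zf)=\partial(\gamma_z)F_\emptyset f.$ If $\lambda$ is as in Proposition~\ref{prop:Kac} b), then $\Theta_{\emptyset,\lambda}(f)=\str\widehat f(\pi_\lambda).$
\end{proposition}
\begin{proof}
Let $T'$ be the set of $t\in T$ with $t^\alpha\neq1$ for all $\alpha\in\Delta,$ and let $G'$ be the open subsupermanifold of $G$ over the conjugates of $T'.$ The map $G/T\times T'\to G'$ given by conjugation is a covering of degree $|W|.$ Its Berezinian is $\prod_{\alpha\in\Delta}(t^{-\alpha}-1)^{\sigma(\alpha)}=D(t)D(t^{-1}),$ and the even factors have a positive product. For $f$ with compact support in $G',$ a change of variables and~\eqref{eq:Skew} give
\begin{equation} \label{eq:Weyl}
\str\widehat f(\pi_\lambda)=\frac1{|W|}\int_TF_\emptyset f\sum_{w\in W}\varepsilon(w)e^{-w\lambda}=\Theta_{\emptyset,\lambda}(f).
\end{equation}

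Let $f$ be small and supported in $G',$ and put $v=F_\emptyset(zf)-\partial(\gamma_z)F_\emptyset f.$ The Fourier coefficient of $v$ at a typical $\lambda$ is zero. If $\varpi(\lambda)\neq0,$ this follows from~\eqref{eq:Weyl}. If $\varpi(\lambda)=0,$ then $\lambda$ is fixed by some $s_\alpha$ with $\alpha\in\bar\Delta_0,$ and it follows from~\eqref{eq:Skew}. Hence $v$ is annihilated by the product of all $\partial_\beta,$ and $v=0$ by Lemma~\ref{lem:Small}.

For $t\in T',$ the value of $v$ at $t$ depends only on $f$ near the conjugacy class of $t.$ A cut-off argument therefore gives $v=0$ over $T'$ for every $f,$ and then everywhere by continuity. This proves the first claim.

It follows that both $\Theta_{\emptyset,\lambda}$ and $f\mapsto\str\widehat f(\pi_\lambda)$ vanish on $\OO(G)_\chi$ for $\chi\neq\chi_\lambda.$ By Schur's lemma, the space $\OO(G)_{\chi_\lambda}\cong\pi_\lambda\otimes\pi_\lambda^*$ has only one invariant functional up to a scalar. So the two distributions are proportional. On $G'$ they are non-zero and agree by~\eqref{eq:Weyl}, hence they are equal.
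\end{proof}

\begin{lemma} \label{lem:Split}
Let $z\in\Z,$ and let $S$ be an isotropic set. There are polynomials $p_I,$ $I\subset S,$ such that $p_I$ is invariant under translation by $I$ and
\[
\gamma_z=\sum_{I\subset S}p_I\prod_{\beta\in S\setminus I}(\cdot,\beta).
\]
\end{lemma}
\begin{proof}
The linear forms $a_\beta=(\cdot,\beta),$ $\beta\in S,$ are independent and vanish on $S.$ Extend them to a basis of the annihilator of $S,$ and add forms $n_\beta$ with $n_\beta(\beta')=\delta_{\beta\beta'}.$ In these coordinates, translation by $\beta$ changes only $n_\beta.$ By Proposition~\ref{prop:Kac} a), every monomial of $\gamma_z$ which contains $n_\beta$ also contains $a_\beta.$ Now collect the monomials according to the set $I$ of those $\beta$ for which $a_\beta$ does not occur.
\end{proof}

\begin{theorem} \label{thm:Eigen}
Let $(S,\lambda)\in\PP$ and $z\in\Z.$ With $p_I$ as in Lemma~\ref{lem:Split},
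\begin{equation} \label{eq:Eigen}
\Theta_{S,\lambda}(zf)=\chi_\lambda(z)\Theta_{S,\lambda}(f)+\sum_{I\subsetneq S}\ \sum_{\mu\in\Lambda_I,\ \mu\equiv\lambda}p_I(\mu)\Theta_{I,\mu}(f).
\end{equation}
The pseudo-character $\Theta_{S,\lambda}$ is annihilated by $(\ker\chi_\lambda)^{|S|+1}.$ In particular, it vanishes on $\OO(G)_\chi$ for $\chi\neq\chi_\lambda.$
\end{theorem}
\begin{proof}
We claim that
\begin{equation} \label{eq:RadialS}
F_S(zf)=\sum_{I\subset S}\bigl(\partial(p_I)F_If\bigr)\big|_{\ft_S}.
\end{equation}
We may assume that $f$ is small. By Lemma~\ref{lem:Small}, it suffices to prove the equality after applying $\prod_{\beta\in S}\partial_\beta.$ By~\eqref{eq:Tower} and Proposition~\ref{prop:Radial}, the left side then becomes the restriction of $\partial(\gamma_z)F_\emptyset f.$ The operators $\partial(p_I)$ and $\partial_\beta,$ $\beta\in S,$ are tangent to $\ft_I.$ So by~\eqref{eq:Tower}, the term for $I$ on the right becomes the restriction of
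\[
\partial(p_I)\Bigl(\prod_{\beta\in S\setminus I}\partial_\beta\Bigr)F_\emptyset f.
\]
The sum of these is $\partial(\gamma_z)F_\emptyset f,$ which proves~\eqref{eq:RadialS}.

Taking Fourier coefficients gives~\eqref{eq:Eigen}, because $p_S=\gamma_z$ on $S^\perp.$ Every pair $(I,\mu)$ in~\eqref{eq:Eigen} lies in $\PP$ and has $\chi_\mu=\chi_\lambda.$ The remaining claims follow by induction on $|S|.$
\end{proof}

\section{The Inversion Formula} \label{sct:Inv}

\begin{definition}
The \emph{Plancherel density} at $(S,\lambda)\in\PP$ is
\[
m_S(\lambda)=\sum_{R\supset S}\frac{\varpi_R(\lambda)}{\prod_{\beta\in R\setminus S}(\lambda,\beta)},
\]
where $R$ runs through those maximal isotropic sets containing $S$ for which the denominator is not zero.
\end{definition}

By Lemma~\ref{lem:Fractions}, $m_S(\lambda)=\varpi_S(\lambda)$ if $\lambda$ is orthogonal to no isotropic root in $\Delta_S.$ Each term of $m_S$ is polynomially bounded. Indeed, the numbers $(\lambda,\beta)$ lie in a discrete set, except for $D(2,1;a).$ In that case they lie in a fixed multiple of $\ZZ+\ZZ a.$ Since $a$ is not a Liouville number, the non-zero ones are bounded below in absolute value by a constant times a negative power of $1+|\lambda|.$

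\begin{theorem} \label{thm:Inversion}
There is a unique normalization of $\int_G$ such that
\begin{equation} \label{eq:Inversion}
f(e)=\frac1{|W|}\sum_{(S,\lambda)\in\PP}m_S(\lambda)\,\Theta_{S,\lambda}(f)
\end{equation}
for all $f\in\C^\infty(G).$ The series converges absolutely. The terms with typical $\lambda$ add up to
\[
\sum_{W\lambda}\varpi(\lambda)\str\widehat f(\pi_\lambda),
\]
the sum over the orbits of typical $\lambda\in\rho+X$ with $\varpi(\lambda)\neq0.$
\end{theorem}
\begin{proof}
Let $R$ be a maximal isotropic set. The function $D_R$ vanishes at $0$ to the order $\deg\varpi_R,$ and $M_Rf(e)=f(e)\int_{G/L_R}1.$ This gives the limit formula
\begin{equation} \label{eq:Limit}
\bigl(\partial(\varpi_R)F_Rf\bigr)(0)=c_Rf(e),\qquad c_R=\bigl(\partial(\varpi_R)D_R\bigr)(0)\int_{G/L_R}1.
\end{equation}
Expanding $F_Rf$ in its Fourier series, we obtain
\[
c_Rf(e)=\sum_{\nu\in\Lambda_R}\varpi_R(\nu)\Theta_{R,\nu}(f).
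\]
For each $\nu,$ let $S$ be the set of $\beta\in R$ with $(\nu,\beta)=0,$ and use~\eqref{eq:TowerFourier} to express $\Theta_{R,\nu}$ through the $\Theta_{S,\lambda}$ with $\lambda\equiv\nu.$ This gives
\[
c_Rf(e)=\sum_{S\subset R}\ \sum_\lambda\frac{\varpi_R(\lambda)}{\prod_{\beta\in R\setminus S}(\lambda,\beta)}\,\Theta_{S,\lambda}(f),
\]
where $\lambda\in\Lambda_S$ is orthogonal to $S$ and to no root in $R\setminus S.$ By~\eqref{eq:Decay}, all sums converge absolutely. Adding over $R,$ we find
\begin{equation} \label{eq:Constant}
c\,f(e)=\sum_{(S,\lambda)\in\PP}m_S(\lambda)\Theta_{S,\lambda}(f),\qquad c=\sum_Rc_R.
\end{equation}

Let $\lambda$ be typical, so that $S=\emptyset$ and $m_\emptyset(\lambda)=\varpi(\lambda).$ If $\varpi(\lambda)\neq0,$ then by~\eqref{eq:Skew} and Proposition~\ref{prop:Radial} the orbit $W\lambda$ contributes $|W|\varpi(\lambda)\str\widehat f(\pi_\lambda)$ to~\eqref{eq:Constant}. Choose such a $\lambda,$ and choose $f\in\OO(G)_{\chi_\lambda}$ with $\str\widehat f(\pi_\lambda)\neq0.$ By Theorem~\ref{thm:Eigen} and Proposition~\ref{prop:Kac} a), all other terms vanish on $f.$ Hence $c\neq0.$ Since $c$ depends linearly on the choice of $\int_G,$ exactly one normalization gives $c=|W|.$
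\end{proof}

\begin{remark}
\begin{enumerate}[a)]
\item Suppose that there is an isotropic root. If $S$ is not maximal, the constant $M_S1$ is zero by Lemma~\ref{lem:Descent}. In particular, $\int_G1=0.$ The image of $\widehat1(\pi)$ consists of invariant vectors, so $\widehat1(\pi)=0$ for all irreducible $\pi.$ Thus the delta distribution is not a limit of linear combinations of supercharacters, even together with all $\Theta_{S,\lambda}$ for non-maximal $S.$
\item The groups $L_R$ with $R$ maximal are conjugate. So the inequality $c\neq0$ recovers the theorem of~\cite{SS,SV} that $G/L_R$ has non-zero volume.
\end{enumerate}
\end{remark}

\begin{example}
For $U(1|1)$ there is one positive root $\beta,$ and $T_{\{\beta\}}$ is the centre $U(1).$ The formula reads
\[
f(e)=\sum_{(\lambda,\beta)\neq0}\frac{\str\widehat f(\pi_\lambda)}{(\lambda,\beta)}+\int_{U(1)}f.
\]
For $U(m|n)$ with $m\geq n,$ put $\xi_i=(\lambda,\epsilon_i)$ and $\eta_j=(\lambda,\delta_j).$ By the Cauchy--Vandermonde identity,
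\[
\varpi(\lambda)=\pm\det\Bigl(\frac1{\xi_i-\eta_1},\ldots,\frac1{\xi_i-\eta_n},1,\xi_i,\ldots,\xi_i^{m-n-1}\Bigr)_{1\leq i\leq m},
\]
and Lemma~\ref{lem:Fractions} is the Laplace expansion along the first $n$ columns. An isotropic set $S$ is a set of positions in these columns, no two in the same row or column. Then $m_S(\lambda)$ is the cofactor of these positions, with every entry $1/0$ replaced by $0.$

If $m=n,$ the density is invariant under translation by the supertrace. Summing over these translates restricts the orbital integrals to $SU(n|n).$ This gives the inversion formula for $SU(n|n),$ and hence for its quotient $PSU(n|n).$
\end{example}

\subsection*{Convolution with a Pseudo-character}

We keep the normalization of Theorem~\ref{thm:Inversion}. For $(S,\lambda)\in\PP$ and a character $\chi$ of $\Z,$ we put
\[
f_{S,\lambda}(g)=\Theta_{S,\lambda}\bigl(f(g\,\cdot\,)\bigr),\qquad P_\chi f=\frac1{|W|}\sum_{\chi_\lambda=\chi}m_S(\lambda)f_{S,\lambda}.
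\]
The \emph{degree of atypicality} of $\chi$ is the largest size of an isotropic set orthogonal to a weight $\lambda$ with $\chi_\lambda=\chi.$

\begin{theorem} \label{thm:Projection}
\begin{enumerate}[a)]
\item We have $f=\sum_\chi P_\chi f,$ and all these series converge absolutely in $\C^\infty(G).$
\item The operator $P_\chi$ is the continuous extension of the projection of $\OO(G)$ onto $\OO(G)_\chi.$ It commutes with left and right translations, and so preserves $\C^\infty(G/K)$ for every closed subsupergroup $K.$
\item If $\chi$ has degree of atypicality $r,$ then $(\ker\chi)^{r+1}P_\chi=0.$
\item The function $P_\chi f$ depends only on the operators $\widehat f(\pi)$ for which $\pi$ has generalized central character $\chi.$
\end{enumerate}
\end{theorem}
\begin{proof}
Apply~\eqref{eq:Inversion} and~\eqref{eq:Decay} to the left translates of $f$ and of its derivatives by right invariant operators. For each such operator the translates form a bounded set, and a) follows.

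The space $\OO(G)_{\chi'}$ is stable under translations. By Theorem~\ref{thm:Eigen}, $P_\chi$ vanishes on it for $\chi\neq\chi',$ and so by a) it is the identity there for $\chi=\chi'.$ This proves b), by density. Part c) follows from Theorem~\ref{thm:Eigen}, since $|S|\leq r$ in each term.

Lastly, let $\pi$ have generalized central character $\chi'.$ Then $\widehat{P_\chi f}(\pi)$ equals $\widehat f(\pi)$ if $\chi'=\chi,$ and is zero otherwise. This holds on $\OO(G),$ hence in general. The Fourier transform is injective because $\OO(G)$ is dense, and d) follows.
\end{proof}

As an application to differential equations, we obtain fundamental solutions. Let $d$ be the largest size of an isotropic set.

\begin{corollary}
Let $z\in\Z.$ Assume that there are $C,k>0$ such that $|\chi_\lambda(z)|\geq C(1+|\lambda|)^{-k}$ for all $(S,\lambda)\in\PP$ with $m_S(\lambda)\neq0.$ Then the sum over these pairs
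\[
E(f)=\frac1{|W|}\sum m_S(\lambda)\sum_{j=0}^d\frac{\Theta_{S,\lambda}\bigl((\chi_\lambda(z)-z)^jf\bigr)}{\chi_\lambda(z)^{j+1}}
\]
defines an invariant distribution with $E(zf)=f(e).$
\end{corollary}
\begin{proof}
The series converges by~\eqref{eq:Decay}. If $f$ is replaced by $zf,$ the inner sum telescopes to $\Theta_{S,\lambda}(f),$ by Theorem~\ref{thm:Eigen}.
\end{proof}

\section{The Queer Supergroup} \label{sct:Queer}

Now let $G=(U(n),\mathfrak q(n)),$ with the diagonal torus $T$ and $W=S_n.$ The centralizer $H$ of $T$ has a Lie superalgebra with even basis $h_i$ and odd basis $\bar h_i,$ where $\bar h_i^2=h_i.$ So $H$ is a product of $n$ Heisenberg--Clifford supergroups with compact centre. We denote its odd coordinates by $\theta_1,\ldots,\theta_n.$

Let $S$ denote a set of disjoint pairs $\beta=\{i<j\}$ of indices, and put
\[
a_\beta(\lambda)=\lambda_i+\lambda_j,\qquad n_\beta(\lambda)=\lambda_i-\lambda_j.
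\]
Let $T_S\subset T$ be the subtorus on which $t_i=t_j$ for all $\{i,j\}\in S,$ and let $\Lambda_S$ be its character group. Its centralizer $L_S$ is a product of copies of $Q(2)$ and $Q(1).$ These groups are unimodular, so their quotients carry invariant integrals which can be computed in stages~\cite{AH}. We put
\[
F_Sf(t)=\int_{G/L_S}f(gtg^{-1}),\qquad\Theta_{S,\lambda}(f)=\int_{T_S}t^{-\lambda}F_Sf(t).
\]
No Weyl denominator is needed. The relative normalization of the integrals is fixed in Lemma~\ref{lem:QTower}.

We use the following results of Sergeev~\cite{Sergeev} and Penkov~\cite{Penkov}; see also~\cite[Chapter 2]{CW}. An element $z\in\Z$ acts on modules of highest weight $\lambda$ by $\chi_\lambda(z)=\gamma_z(\lambda).$ The polynomial $\gamma_z$ is symmetric, and it is independent of $n_\beta$ where $a_\beta=0.$ Call $\lambda\in\ZZ^n$ \emph{typical} if $\lambda_i+\lambda_j\neq0$ for all $i\leq j.$ In this case $\chi_\mu=\chi_\lambda$ only for $\mu\in W\lambda.$ If in addition the $\lambda_i$ are distinct, then $\OO(G)_{\chi_\lambda}$ consists of the matrix coefficients of an irreducible representation $\pi_\lambda$ with highest weight in $W\lambda.$

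The image of $\U(\g)$ under $\pi_\lambda$ is a simple superalgebra. It has a supertrace $\tr$ of the same parity as $n,$ which is unique up to a scalar. For odd $n$ it is $b\mapsto\str(Jb),$ where $J$ is an odd involution supercommuting with $\g.$

\begin{lemma} \label{lem:QRadial}
The function $F_\emptyset f$ is skew under $W,$ and $F_\emptyset(zf)=\partial(\gamma_z)F_\emptyset f.$ If $\lambda$ is typical with distinct entries, then $\Theta_{\emptyset,\lambda}$ is a non-zero multiple of $f\mapsto\tr\widehat f(\pi_\lambda).$
\end{lemma}
\begin{proof}
A permutation matrix $w$ has determinant $\sgn(w)$ on the odd part of the tangent space of $G/H.$ It therefore multiplies the invariant density by $\sgn(w),$ which proves skewness.

Next we restrict the function $\tr\pi_\lambda$ to $H$ (compare~\cite{GSS}). We work in the Grothendieck group of highest weight modules, which for odd $n$ are equipped with an involution $J.$ There $\pi_\lambda$ is a combination of Verma modules with the same central character, hence with highest weights $w\lambda.$ As an $H$-module, such a Verma module is the tensor product of a simple Clifford module and the symmetric algebra of $\mathfrak n^-.$ The trace function of the first factor is a non-zero multiple of $\theta_1\cdots\theta_nt^{w\lambda}$ by~\cite[Section 3]{AHL}. The supercharacter of the second factor is $1$ modulo the $\theta_i,$ because the even and odd roots coincide. By $W$-invariance, $\tr\pi_\lambda$ thus restricts to a non-zero multiple of
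\[
\theta_1\cdots\theta_n\sum_{w\in W}\sgn(w)t^{w\lambda}.
\]

Over the regular elements, the conjugation map $G\times^HH\to G$ is a covering of degree $n!,$ and its Berezinian is $1$ modulo the $\theta_i.$ If $f$ is supported there, we change variables and integrate first over the fibre $H.$ The factor $\theta_1\cdots\theta_n$ reduces this to an integral over $T.$ So $\tr\widehat f(\pi_\lambda)$ is a fixed non-zero multiple of $\Theta_{\emptyset,\lambda}(f),$ which is the analogue of~\eqref{eq:Weyl}. The rest of the proof of Proposition~\ref{prop:Radial} now applies, with $\prod_{i\leq j}(\partial_i+\partial_j)$ in place of the product of the $\partial_\beta.$ For the uniqueness of the invariant functional on $\OO(G)_{\chi_\lambda},$ note that a simple superalgebra has supercentre $\CC.$
\end{proof}

\begin{lemma} \label{lem:QTower}
Given the integral on $G/H,$ the integrals on the $G/L_S$ can be normalized in such a way that
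\[
\Bigl(\prod_{\beta\in S\setminus I}\partial(n_\beta)\Bigr)F_If\Big|_{T_S}=\Bigl(\prod_{\beta\in S\setminus I}\partial(a_\beta)\Bigr)F_Sf\qquad(I\subset S).
\]
\end{lemma}
\begin{proof}
First let $n=2.$ The element $\int_{G/H}\Ad(g)(h_1-h_2)$ of $\g$ is invariant, so it is a multiple of $h_1+h_2.$ Applied to $f$ at $e,$ it gives $(\partial_1-\partial_2)F_\emptyset f(e).$ By Lemma~\ref{lem:QRadial}, there is an $f\in\OO(G)_{\chi_{(2,1)}}$ with $F_\emptyset f=t_1^2t_2-t_1t_2^2.$ For this $f$ the derivative is not zero, and so the multiple is not zero.

For general $n$ and $\beta=\{i<j\},$ we can therefore normalize the integral on $L_{\{\beta\}}/H$ by
\[
\int_{L_{\{\beta\}}/H}\Ad(l)(h_i-h_j)=h_i+h_j.
\]
The space $L_S/H$ is the product of the $L_{\{\beta\}}/H,$ $\beta\in S,$ and integration in stages fixes the integral on $G/L_S.$ The left side of the claim is the orbital integral over $G/L_I$ of the distribution $t\prod(h_i-h_j),$ the product being over $S\setminus I.$ Since $t\in T_S$ is central in $L_S,$ integration over $L_S/L_I$ turns this into $t\prod(h_i+h_j).$ Integration over $G/L_S$ then gives the right side.
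\end{proof}

Let $\PP$ be the set of pairs $(S,\lambda)$ with $\lambda\in\Lambda_S$ and $a_\beta(\lambda)=0$ for all $\beta\in S.$ For a maximal set $R,$ let $\sgn(R)$ be the sign of the permutation which lists the pairs of $R,$ followed by the unmatched index if $n$ is odd. We put
\[
m_S(\lambda)=\sum_{R\supset S}\sgn(R)\prod_{\{i<j\}\in R\setminus S}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j},
\]
again omitting the terms with zero denominator. For typical $\lambda,$ Schur's Pfaffian identity gives
\[
m_\emptyset(\lambda)=\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\]

\begin{theorem} \label{thm:Queer}
For $(S,\lambda)\in\PP,$ the invariant distribution $\Theta_{S,\lambda}$ is annihilated by $(\ker\chi_\lambda)^{|S|+1}.$ For a unique normalization of the integral on $G/H,$
\[
f(e)=\frac1{n!}\sum_{(S,\lambda)\in\PP}m_S(\lambda)\,\Theta_{S,\lambda}(f)
\]
for all $f\in\C^\infty(G),$ with absolute convergence.
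\end{theorem}
\begin{proof}
As in Lemma~\ref{lem:Split}, write $\gamma_z=\sum_{I\subset S}p_I\prod_{\beta\in S\setminus I}a_\beta,$ where $p_I$ does not involve $n_\beta$ for $\beta\in I.$ Then
\[
F_S(zf)=\sum_{I\subset S}\partial\Bigl(p_I\prod_{\beta\in S\setminus I}n_\beta\Bigr)F_If\Big|_{T_S}.
\]
Indeed, by Lemmas~\ref{lem:QRadial} and~\ref{lem:QTower}, the operator $\prod_{\beta\in S}\partial(a_\beta)$ maps both sides to the restriction of $\partial(\gamma_z\prod_{\beta\in S}n_\beta)F_\emptyset f.$ For small $f$ this implies equality, by Lemma~\ref{lem:Small}. The first claim follows by taking Fourier coefficients and using induction on $|S|.$

Let $R$ be maximal, and let $v_R$ be the volume of $G/L_R.$ Then
\[
v_Rf(e)=F_Rf(e)=\sum_{\nu\in\Lambda_R}\Theta_{R,\nu}(f).
\]
Given $\nu,$ let $S$ be the set of $\beta\in R$ with $a_\beta(\nu)=0.$ By Lemma~\ref{lem:QTower},
\[
\Theta_{R,\nu}=\sum_{\lambda\in\Lambda_S,\ \lambda\equiv\nu}\ \prod_{\beta\in R\setminus S}\frac{n_\beta(\lambda)}{a_\beta(\lambda)}\ \Theta_{S,\lambda}.
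\]
Insert this, multiply by $\sgn(R)$ and add over $R.$ The series converge absolutely, since the $F_Sf$ are smooth. We obtain the formula with the constant $c=\sum_R\sgn(R)v_R$ in place of $n!.$

Now choose a typical $\lambda$ with distinct entries, and $f\in\OO(G)_{\chi_\lambda}$ with $\Theta_{\emptyset,\lambda}(f)=1.$ Only the orbit $W\lambda$ contributes, and so $c\,f(e)=n!\,m_\emptyset(\lambda)\neq0.$ Hence $c\neq0,$ and we can rescale the integral to make $c=n!.$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} A.~Alldridge and J.~Hilgert, \emph{Invariant Berezin integration on homogeneous supermanifolds}, J. Lie Theory 20 (2010).

\bibitem{AHL} A.~Alldridge, J.~Hilgert and M.~Laubinger, \emph{Harmonic analysis on Heisenberg--Clifford Lie supergroups}, J. London Math. Soc. (2) 87 (2013).

\bibitem{AHW} A.~Alldridge, J.~Hilgert and T.~Wurzbacher, \emph{Superorbits}, arXiv:1502.04375.

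\bibitem{AP} A.~Alldridge and W.~Palzer, \emph{Non-Euclidean Fourier inversion on super-hyperbolic space}, arXiv:1604.05029.

\bibitem{Berezin} F.~A.~Berezin, \emph{Representations of the supergroup $U(p,q)$}, Funct. Anal. Appl. 10 (1976), 221--223; and \emph{Introduction to Superanalysis}, Reidel, 1987.

\bibitem{CFK} C.~Carmeli, R.~Fioresi and S.~D.~Kwok, \emph{The Peter--Weyl theorem for $SU(1|1)$}, arXiv:1509.07656.

\bibitem{CW} S.-J.~Cheng and W.~Wang, \emph{Dualities and Representations of Lie Superalgebras}, Amer. Math. Soc., 2012.

\bibitem{DM} P.~Deligne and J.~Morgan, \emph{Notes on supersymmetry}, in: Quantum Fields and Strings, Vol.~1, Amer. Math. Soc., 1999.

\bibitem{GKP} N.~Geer, J.~Kujawa and B.~Patureau-Mirand, \emph{Generalized trace and modified dimension functions on ribbon categories}, Selecta Math. 17 (2011).

\bibitem{GKMP} M.~Gorelik, V.~G.~Kac, P.~M\"oseneder Frajria and P.~Papi, \emph{Denominator identities for finite-dimensional Lie superalgebras and Howe duality for compact dual pairs}, arXiv:1102.3785.

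\bibitem{GSS} M.~Gorelik, V.~Serganova and A.~Sherman, \emph{On the Grothendieck ring of a quasireductive Lie superalgebra}, arXiv:2206.07709.

\bibitem{dGM} A.~de Goursac and J.-P.~Michel, \emph{Superunitary representations of Heisenberg supergroups}, arXiv:1601.07387.

\bibitem{HS} R.~A.~Herb and P.~J.~Sally, Jr., \emph{The Plancherel formula, the Plancherel theorem, and the Fourier transform of orbital integrals}, arXiv:1101.3753.

\bibitem{Kac} V.~G.~Kac, \emph{Representations of classical Lie superalgebras}, Lecture Notes in Math. 676, Springer, 1978.

\bibitem{KW} V.~G.~Kac and M.~Wakimoto, \emph{Integrable highest weight modules over affine superalgebras and number theory}, Progr. Math. 123, Birkh\"auser, 1994.

\bibitem{MQS} V.~Mitev, T.~Quella and V.~Schomerus, \emph{Conformal superspace sigma-models}, arXiv:1210.8159.

\bibitem{Musson} I.~M.~Musson, \emph{Lie Superalgebras and Enveloping Algebras}, Amer. Math. Soc., 2012.

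\bibitem{Penkov} I.~Penkov, \emph{Characters of typical irreducible finite-dimensional $\mathfrak q(n)$-modules}, Funct. Anal. Appl. 20 (1986).

\bibitem{SS} V.~Serganova and A.~Sherman, \emph{Splitting quasireductive supergroups and volumes of supergrassmannians}, arXiv:2206.07693.

\bibitem{SV} V.~Serganova and D.~Vaintrob, \emph{Localization for CS manifolds and volume of homogeneous superspaces}, arXiv:2212.07503.

\bibitem{Sergeev} A.~Sergeev, \emph{The centre of enveloping algebra for Lie superalgebra $Q(n,\CC)$}, Lett. Math. Phys. 7 (1983).

\bibitem{Zirnbauer} M.~R.~Zirnbauer, \emph{Fourier analysis on a hyperbolic supermanifold with constant curvature}, Comm. Math. Phys. 141 (1991).

\end{thebibliography}

\end{document}
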